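\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Le}{\Lambda_{\mathrm e}}
\newcommand{\pv}{\operatorname{p.v.}\!\!\int}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Fisher-Hartwig asymptotics for Laguerre-type and Jacobi-type Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

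\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large $n$ asymptotics, due to Charlier and Gharakhloo, of Hankel determinants with Fisher-Hartwig singularities and a one-cut regular potential with one or two hard edges. The proof uses one differential identity and only the leading order of the Riemann-Hilbert analysis. It starts from the classical Laguerre and Jacobi determinants and assumes no earlier Fisher-Hartwig theorem. It also extends the range of the jump parameters from $|\Re\beta_j|<\frac14$ to $|\Re\beta_j|<\frac12$ and improves the error term.
\end{abstract}

\section{Introduction}

In unitary invariant random matrix ensembles, moments of the characteristic polynomial and generating functions of eigenvalue counts are ratios of Hankel determinants with Fisher-Hartwig (FH) singularities. Their asymptotics are a basic input for results on multiplicative chaos \cite{BWW} and rigidity \cite{LY}. We study
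\[
D_n(w)=\det\Big(\int_\I x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1},\qquad w=e^{-nV}e^{W}\omega .
\]
The potential $V$ is real analytic on $\I$, and $V(x)/\log x\to+\infty$ if $\I$ is unbounded. Its equilibrium measure $\rho(x)dx$ is assumed to be supported on $[-1,1]$ and regular: for some constant $\ell$,
\begin{equation}\label{EL}
2\int_{-1}^1\log|x-y|\rho(y)dy\le V(x)-\ell\quad\text{on }\I,\qquad\text{with equality exactly on }[-1,1],
\end{equation}
and one of the following holds with $\psi$ analytic and positive on $[-1,1]$:
\begin{enumerate}
\item (Laguerre-type) $\I=[-1,\infty)$ and $\rho(x)=\psi(x)\sqrt{(1-x)/(1+x)}$;
\item (Jacobi-type) $\I=[-1,1]$ and $\rho(x)=\psi(x)/\sqrt{1-x^2}$.
\end{enumerate}
The edge $1$ is soft in the first case, and all other edges are hard. The function $W:\I\to\mathbb C$ is analytic near $[-1,1]$. In the Laguerre case it is also locally H\"older continuous and $\bigO(V)$ at $+\infty$. Finally,
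\[
\omega(x)=\prod_{j=0}^{m+1}|x-t_j|^{\alpha_j}e^{i\pi\beta_j\operatorname{sgn}(t_j-x)},\qquad -1=t_0<t_1<\dots<t_{m+1}=1,
\]
where $\beta_0=\beta_{m+1}=0$, and $\alpha_{m+1}=0$ in the Laguerre case.

\medskip
For two soft edges, the asymptotics of $D_n$ were found in increasing generality by Krasovsky \cite{Kra}, Its and Krasovsky \cite{IK}, Berestycki, Webb and Wong \cite{BWW}, and Charlier \cite{Ch}. Deift, Its and Krasovsky \cite{DIK} deduced the Jacobi case with $V=0$ from the FH theorem for Toeplitz determinants. The general Laguerre and Jacobi cases are due to Charlier and Gharakhloo \cite{CG}. Later work includes positive weights with several cuts \cite{CFWW} and probabilistic proofs for circular ensembles \cite{BF,CMNN}. These do not cover the results of \cite{CG}, of which we know no other proof.

The argument of \cite{CG} deforms the singularities, then $V$, then $W$. The first two steps need the explicit subleading term of a Riemann-Hilbert (RH) problem. The first also needs a special differential identity with regularized integrals; in the Jacobi case it is replaced by the theorem of \cite{DIK}. Our proof is still an RH proof, but it needs none of these three ingredients.

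\medskip
Let $\rho_0$ be the density with $\psi=1/\pi$. It is the equilibrium density of the potential $V_0$ in the following table, where $\zeta_R$ is Riemann's zeta function:
\[
\begin{array}{l|cccccc}
&V_0&\kappa_0&\kappa_{m+1}&\gamma_1&\gamma_3&\gamma_4\\ \hline
\text{Laguerre}&2(x+1)&\frac12&\frac32&-\frac32-\log2&-\frac16&2\zeta_R'(-1)\\[2pt]
\text{Jacobi}&0&\frac12&\frac12&-\log 2&-\frac14&3\zeta_R'(-1)+\big(\frac1{12}-\frac{\alpha_0^2+\alpha_{m+1}^2}{2}\big)\log2
\end{array}
\]
We write $G$ for Barnes' function, and set $\mathcal A=\sum_{j=0}^{m+1}\alpha_j$, $\beta_{\max}=\max_j|\Re\beta_j|$ and
\[
\tau_{jk}=\frac{1-t_jt_k-\sqrt{(1-t_j^2)(1-t_k^2)}}{|t_j-t_k|}.
\]

\begin{theorem}\label{main}
Let $w$ be of Laguerre-type or Jacobi-type, with $\Re\alpha_j>-1$ and $|\Re\beta_j|<\frac12$ for all $j$. As $n\to\infty$,
\[
D_n(w)=\exp\Big(C_1n^2+C_2n+C_3\log n+C_4+\bigO\Big(\frac{\log n}{n^{1-2\beta_{\max}}}\Big)\Big),
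\]
where, with all integrals over $[-1,1]$ unless indicated,
\begin{align*}
C_1={}&\gamma_1-\frac12\int(V-V_0)(\rho_0+\rho)\,dx,\qquad
C_3=\gamma_3+\frac{\alpha_0^2+\alpha_{m+1}^2}{2}+\sum_{j=1}^m\Big(\frac{\alpha_j^2}4-\beta_j^2\Big),\\
C_2={}&\log(2\pi)-\mathcal A\log2-\frac{\mathcal A}{2\pi}\int\frac{V(x)\,dx}{\sqrt{1-x^2}}+\int W\rho\,dx+\sum_{j=0}^{m+1}\frac{\alpha_j}2V(t_j)+\sum_{j=1}^m\pi i\beta_j\Big(1-2\int_{t_j}^1\rho\,dx\Big),\\
C_4={}&\gamma_4+\sum_{j\in\{0,m+1\}}\Big[\frac{4\alpha_j^2-1}{16\kappa_j}\log(\pi\psi(t_j))+\frac{\alpha_j}2\log(2\pi)-\log G(1+\alpha_j)\Big]\\
&+\sum_{j=1}^m\Big[\frac{\alpha_j^2}4\log(\pi\rho(t_j))-\beta_j^2\log\big(4\pi\rho(t_j)(1-t_j^2)\big)+i\mathcal A\beta_j\arcsin t_j\Big]\\
&+\sum_{j=1}^m\log\frac{G(1+\frac{\alpha_j}2+\beta_j)G(1+\frac{\alpha_j}2-\beta_j)}{G(1+\alpha_j)}\\
&+\sum_{0\le j<k\le m+1}\Big[2\beta_j\beta_k\log\tau_{jk}-\frac{\alpha_j\alpha_k}2\log(2|t_j-t_k|)+\frac{i\pi}2(\alpha_k\beta_j-\alpha_j\beta_k)\Big]\\
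&+\frac{\mathcal A}{2\pi}\int\frac{W(x)\,dx}{\sqrt{1-x^2}}-\sum_{j=0}^{m+1}\frac{\alpha_j}2W(t_j)+\sum_{j=1}^m\frac{i\beta_j}\pi\sqrt{1-t_j^2}\,\pv\frac{W(x)\,dx}{\sqrt{1-x^2}\,(t_j-x)}\\
&+\frac1{4\pi^2}\int\frac{W(x)}{\sqrt{1-x^2}}\Big(\pv\frac{W'(y)\sqrt{1-y^2}}{x-y}dy\Big)dx .
\end{align*}
The error is uniform for $\alpha_j$ and $\beta_j$ in compact subsets of the stated ranges, and for $\min_j(t_{j+1}-t_j)$ bounded away from $0$.
\end{theorem}

\begin{remark}
Inserting the two forms of $\rho$ gives the constants of \cite[Theorems 1.2 and 1.3]{CG}. Those theorems assume $|\Re\beta_j|<\frac14$ and have the larger error $\bigO(n^{-1+4\beta_{\max}}\log n)$, so Theorem \ref{main} contains both.
\end{remark}

\subsection*{Outline}
We use two deformations. With $\Le=\alpha_0\log|x+1|+\alpha_{m+1}\log|x-1|$, they are
\[
w_0=e^{-nV_0+\Le}\quad\longmapsto\quad w_1=e^{-nV+\Le}\quad\longmapsto\quad w .
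\]
Section \ref{s:Y} gives the differential identity. Section \ref{s:SD} is the Deift-Zhou analysis \cite{DZ,DKMVZ,KMVV} at leading order, and Section \ref{s:start} recalls $D_n(w_0)$. The simplification comes from the last two sections.

In Section \ref{s:V} we interpolate the potential linearly, as in \cite{BWW,CG}. The $1/n$ correction that this requires is obtained from the leading order by a loop equation, and it reduces to two residues. Loop equations are the classical route to this correction: see \cite{ACKM}, \cite{Che} for hard edges, and \cite{BG} for rigorous expansions. We use them in the determinantal form of \cite{BE}, tested against a transport vector field as in \cite{BFG}.

In Section \ref{s:F} we turn on $W$ and all bulk singularities at once. Integration in the exponents goes back to \cite{Kra}. We find the derivative in an exponent by integrating the resolvent along a vertical segment ending at $t_j$. This is related to \cite{CIK,CFWW}, where the singularity of the weight is moved off the contour and Painlev\'e V appears; here only the test function moves. The $G$-functions come from one model integral, evaluated in the appendix by a homogeneity argument like that of Its and Prokhorov \cite{IP}.

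Apart from the basic theory of RH problems, we quote only formulas for classical special functions and orthogonal polynomials.

\paragraph{Notations.} We put $\sigma_3=\operatorname{diag}(1,-1)$, $\epsilon_n=n^{-1+2\beta_{\max}}$, and
\[
t_j=\cos\theta_j\ \ (0\le\theta_j\le\pi),\qquad a_j=\tfrac{\alpha_j}2-\beta_j,\qquad b_j=\tfrac{\alpha_j}2+\beta_j,\qquad \G(a,b)=\frac{G(1+a)G(1+b)}{G(1+a+b)} .
\]
Note that $\Re a_j,\Re b_j>-1$. Powers and logarithms are principal. Estimates are uniform in the sense of Theorem \ref{main}, and along our two deformations.

\section{A Riemann-Hilbert problem and a differential identity}\label{s:Y}

We use the problem of Fokas, Its and Kitaev \cite{FIK}. Boundary values, and the behaviour at $\infty$ along $\I$, are understood in the usual $L^2$ sense.

\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y:\mathbb C\setminus\I\to\mathbb C^{2\times2}$ is analytic.
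\item[(b)] $Y_+=Y_-\smat1w01$ on $\I\setminus\{t_0,\dots,t_{m+1}\}$.
\item[(c)] $Y(z)=(I+\bigO(z^{-1}))z^{n\sigma_3}$ as $z\to\infty$.
\item[(d)] Near each $t_j$, the first column is bounded and the second is $\bigO(|z-t_j|^{-1+\varepsilon})$ for some $\varepsilon>0$.
\end{itemize}
A solution is unique and has determinant $1$. Its first column $p=(p_1,p_2)^T$ consists of polynomials of degree at most $n$, orthogonal with respect to $w$ to all polynomials of degree at most $n-2$. Its second column is $\frac1{2\pi i}\int_\I\frac{p(x)w(x)}{x-z}dx$. Define
\[
X=Y^{-1}Y',\qquad K=\frac{w\,X_{21}}{2\pi i}=\frac{w\,(p_1p_2'-p_2p_1')}{2\pi i}.
\]
For a positive weight, $K$ is the one-point function. The following standard identities hold for complex weights too.

\begin{lemma}\label{diff}
If $Y$ exists, then $D_n(w)\ne0$, $\int_\I K\,dx=n$, and
\[
X_{11}(z)=\int_\I\frac{K(x)}{z-x}dx,\qquad \partial_s\log D_n(w)=\int_\I K\,\partial_s\log w\,dx ,
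\]
for any parameter $s$ in which the moments of $w$ can be differentiated under the integral.
\end{lemma}

\begin{proof}
For a polynomial $f$ of degree less than $n$, orthogonality gives
\[
\frac1{2\pi i}\int_\I\frac{p_i(x)f(x)w(x)}{x-z}dx=f(z)Y_{i2}(z).
\]
Taking $f=p_1',p_2'$ in $X_{11}=Y_{22}p_1'-Y_{12}p_2'$ gives the formula for $X_{11}$. Next, the polynomial
\[
\mathsf k(z,x)=\frac{p_1(z)p_2(x)-p_2(z)p_1(x)}{2\pi i(x-z)}
\]
has degree less than $n$ in each variable, and $\int\mathsf k(z,x)f(x)w(x)dx=f(z)\det Y=f(z)$. Its coefficient matrix is therefore the inverse of the moment matrix $\mathsf H$. Since $K=\mathsf k(x,x)w$, the two remaining integrals are $\operatorname{tr}(\mathsf H^{-1}\mathsf H)$ and $\operatorname{tr}(\mathsf H^{-1}\partial_s\mathsf H)$.
\end{proof}

\section{Steepest descent analysis}\label{s:SD}

\subsection{The $g$-function and the Szeg\H o function}
Let $r(z)=\sqrt{z^2-1}\sim z$ on $\mathbb C\setminus[-1,1]$ and $u=z-r$, so that $|u|<1$ and $u_\pm(\cos\theta)=e^{\mp i\theta}$. Put
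\[
g(z)=\int_{-1}^1\log(z-x)\rho(x)dx,\qquad \xi=g+\frac{\ell-V}2 .
\]
By \eqref{EL}, $\xi_\pm(x)=\pm\pi i\int_x^1\rho$ on $[-1,1]$. Hence $\Re\xi>0$ just above and below $(-1,1)$, and near $[-1,1]$
\begin{equation}\label{xi}
r\xi'=\pi(1-z)\psi\quad\text{(Laguerre)},\qquad r\xi'=\pi\psi\quad\text{(Jacobi)}.
\end{equation}
In the Laguerre case, \eqref{EL} and the growth of $V$ give, for each $\delta>0$, a $c>0$ with
\begin{equation}\label{tail}
\xi(x)\le-c\,(1+|V(x)|),\qquad x\ge1+\delta .
\end{equation}

For functions on $[-1,1]$ we write
\[
c_k(f)=\frac1\pi\int_0^\pi f(\cos\theta)\cos k\theta\,d\theta,\qquad \langle f_1,f_2\rangle=\sum_{k\ge1}k\,c_k(f_1)c_k(f_2).
\]
Let $\lambda_j^\pm(x)=\log(\pm i(x-t_j))$. Then $w=e^{-nV+\Lambda}$, where
\[
\Lambda=W+\sum_{j=0}^{m+1}\Lambda_j,\qquad \Lambda_j=a_j\lambda_j^++b_j\lambda_j^-=\alpha_j\log|x-t_j|+i\pi\beta_j\operatorname{sgn}(t_j-x).
\]
The factorization $2u(z-\cos\theta)=(1-ue^{i\theta})(1-ue^{-i\theta})$ shows that, for $k\ge1$,
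\begin{equation}\label{coef}
c_k(\log(z-\cdot))=-\frac{u^k}k,\qquad c_k(\lambda_j^\pm)=-\frac{e^{\mp ik\theta_j}}k .
\end{equation}
In particular, for $f$ analytic near $[-1,1]$,
\begin{equation}\label{fL}
\langle f,\Lambda_j\rangle=\frac{\alpha_j}2\big(c_0(f)-f(t_j)\big)-2i\beta_j\sum_{k\ge1}c_k(f)\sin k\theta_j .
\end{equation}
The logarithm of the Szeg\H o function is $S=\frac12c_0(\Lambda)+\sum_{k\ge1}c_k(\Lambda)u^k$, that is,
\begin{equation}\label{S}
S=\tfrac12c_0(\Lambda)+\sum_{k\ge1}c_k(W)u^k+\sum_{j=0}^{m+1}\big[a_j\log(1-ue^{-i\theta_j})+b_j\log(1-ue^{i\theta_j})\big].
\end{equation}
It satisfies $S_++S_-=\Lambda$ on $(-1,1)$ away from the $t_j$.

\subsection{Global parametrix}
Define
\[
h=ng+\frac{n\ell}2-S,\qquad N_0=\frac1{\sqrt2}\mat1ii1,\qquad N=N_0^{-1}\Big(\frac{z-1}{z+1}\Big)^{-\sigma_3/4}N_0,\qquad P=Ne^{h\sigma_3}.
\]
Both $e^h$ and $N$ are analytic off $[-1,1]$, and
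\begin{equation}\label{N}
N^{-1}N'=\frac1{2r^2}\mat0{-i}i0 .
\end{equation}
On $(-1,1)$ we have
\begin{equation}\label{jumps}
e^{h_++h_-}w=1,\qquad N_+=N_-\smat01{-1}0 .
\end{equation}
Continue $w$ analytically from each interval $(t_j,t_{j+1})$, and let $L=\smat10{\pm1/w}1$ for $\pm\Im z>0$. By \eqref{jumps}, $PL$ has exactly the jump (b) on these intervals.

\subsection{Local parametrices}
Let $\mathcal D_j$ be the disk of small radius $\delta$ around $t_j$. We drop the index $j$ from $t,\alpha,\beta,a,b$. In each disk we use a conformal coordinate $\zeta$, vanishing at $t$, and model versions $w_*,h_*,N_*$ of $w,h,N$:
\[
\begin{array}{l|ccccc}
&\zeta&\kappa&w_*&h_*&N_*\\ \hline
\text{soft edge }1&(-\frac32n\xi)^{2/3}&\frac32&1&-\frac23\zeta^{3/2}&\zeta^{-\sigma_3/4}N_0\\[3pt]
\text{hard edge }1&(\frac12n\xi)^2&\frac12&(-\zeta)^\alpha&2\zeta^{1/2}-\frac\alpha2\log\zeta&(4\pi^2\zeta)^{-\sigma_3/4}N_0\\[3pt]
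\text{bulk, }\Im z>0&-2\pi in\int_t^z\rho&1&(-\zeta)^a\zeta^b&\frac\zeta2-b\log\zeta&I\\[3pt]
\text{bulk, }\Im z<0&-2\pi in\int_t^z\rho&1&(-\zeta)^a\zeta^b&-\frac\zeta2-a\log(-\zeta)&\smat0{-1}10
\end{array}
\]
The edge $-1$ is reduced to the second row by $z\mapsto-z$ and conjugation by $\sigma_3$. On $\partial\mathcal D_j$ we have $|\zeta|^\kappa\asymp n$.

In the $\zeta$-plane, the signs $\pm$ still refer to $\pm\Im z>0$. The interval $[-1,1]$ corresponds to a cut $\Sigma$, which is $(-\infty,0]$ at an edge and $i\mathbb R$ in the bulk. The relations \eqref{jumps} hold on $\Sigma$ for $w_*,h_*,N_*$. Let $L_*=\smat10{\pm1/w_*}1$, and let $\I_*=\mathbb R$ at the soft edge and $\I_*=\Sigma$ otherwise.

\begin{lemma}\label{model}
In each case there is a matrix $\Phi(\zeta)$ of determinant $1$, analytic off $\I_*$, with jump $\smat1{w_*}01$ on $\I_*$ and with the behaviour \textup{(d)} at $0$. As $\zeta\to\infty$ within an angle $\pi/4$ of $\Sigma$,
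\begin{equation}\label{Phi}
\Phi=N_*\big(I+\bigO(|\zeta|^{-\kappa})\big)e^{h_*\sigma_3}L_* .
\end{equation}
Outside any fixed angle around $\Sigma$, the same formula holds without $L_*$.
\end{lemma}

These are the Airy, Bessel and confluent hypergeometric models with their lenses closed. They are written out in the appendix.

Write $w=\chi^2w_*(\zeta)$, with $\chi$ analytic and nonzero in $\mathcal D_j$, and set
\begin{equation}\label{local}
d=h+\log\chi-h_*(\zeta),\qquad P^{(j)}=Ne^{d\sigma_3}N_*^{-1}\,\Phi(\zeta)\,\chi^{-\sigma_3}.
\end{equation}
In $d$, the terms $nV/2$ cancel, and so do the non-constant parts of $n\xi$. By \eqref{S}, the logarithmic singularities at $t$ cancel too. At an edge, $e^{\pm d}$ is therefore bounded uniformly in $z$ and $n$. In the bulk,
\begin{equation}\label{d}
d=n\xi_\pm(t)\pm\beta\log n+d_\pm(z),\qquad \pm\Im z>0,
\end{equation}
where $\xi_\pm(t)$ is purely imaginary, and $d_\pm$ is independent of $n$ and extends analytically to $\mathcal D_j$.

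The factor $Ne^{d\sigma_3}N_*^{-1}$ has no jump, by \eqref{jumps}. It is $\bigO(|z-t|^{-1/2})$, hence analytic in $\mathcal D_j$. So $P^{(j)}$ satisfies (b) and (d). On $\partial\mathcal D_j$, \eqref{Phi} gives
\begin{equation}\label{match}
P^{(j)}=Ne^{d\sigma_3}\big(I+\bigO(n^{-1})\big)e^{-d\sigma_3}N^{-1}\,PL=\big(I+\bigO(\epsilon_n)\big)PL
\end{equation}
near $(-1,1)$, and the same without $L$ on the rest of the circle.

\subsection{Small norm RH problem}
The lenses are the components of $\{|\Re z|<1,\ |\Im z|<\delta'\}\setminus\bigcup_j\overline{\mathcal D_j}$, where $\delta'$ is fixed and small compared with $\delta$. Let $\widetilde Y$ equal $P^{(j)}$ in the disks, $PL$ in the lenses, and $P$ elsewhere. We seek $Y$ in the form
\begin{equation}\label{R}
C_\infty Y=R\,\widetilde Y,\qquad C_\infty=e^{(n\ell/2-S(\infty))\sigma_3},\qquad R(\infty)=I .
\end{equation}
The constant $C_\infty$ does not affect $X$. The function $R$ must have the following jumps, and no others:
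\begin{itemize}
\item $I+\bigO(\epsilon_n)$ on the circles, by \eqref{match};
\item $I+\bigO(e^{-2n\Re\xi})$ on the horizontal sides of the lenses;
\item in the Laguerre case, $I+\bigO(|e^{2n\xi+\Lambda}|)$ on $[1+\delta,\infty)$.
\end{itemize}
By \eqref{tail}, the jump matrix is $I+\bigO(\epsilon_n)$ in $L^1\cap L^\infty$, and $\epsilon_n\to0$ because $\beta_{\max}<\frac12$. By small norm theory \cite[Section 7]{DKMVZ}, $R$ exists for large $n$, and
\begin{equation}\label{Rest}
R=I+\bigO(\epsilon_n),\qquad R'=\bigO(\epsilon_n)
\end{equation}
at any fixed distance from the contour. These bounds also hold up to the points of $(1+\delta,\infty)$ near which $W$ is analytic, since the contour can be moved there. Thus $Y$ exists for large $n$. We need nothing about $R$ beyond \eqref{Rest}.

Let $\CC$ be any fixed positively oriented curve around $[-1,1]$, close enough to it, that crosses $(1,\infty)$ once, transversally, at a point $x_0$. In the Jacobi case, all statements and integrals on $[x_0,\infty)$ are to be omitted.

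\begin{proposition}\label{outer}
As $n\to\infty$, on $\CC$,
\begin{equation}\label{Xout}
\eta:=X_{11}-h'=\bigO(\epsilon_n),\qquad X_{12}X_{21}=\frac1{4r^4}+\bigO(\epsilon_n),
\end{equation}
and $K=\bigO(|e^{2n\xi+\Lambda}|)$ on $[x_0,\infty)$. If $f$ is analytic on and inside $\CC$ and $fK$ is integrable on $\I$, then
\begin{equation}\label{lin}
\int_\I fK\,dx=n\int_{-1}^1f\rho\,dx+\langle f,\Lambda\rangle+\frac1{2\pi i}\oint_\CC f\eta\,dz+\int_{x_0}^\infty fK\,dx .
\end{equation}
For fixed $f$ with $f=\bigO(1+|V|)$ on $\I$, the last two terms are $\bigO(\epsilon_n)$.
\end{proposition}

\begin{proof}
Take $\delta$ so small that the disks and lenses lie inside $\CC$. On $\CC$, \eqref{R} and \eqref{Rest} give
\[
X=h'\sigma_3+e^{-h\sigma_3}\big(N^{-1}N'+\bigO(\epsilon_n)\big)e^{h\sigma_3},
\]
and \eqref{Xout} follows from \eqref{N}.

The vector $e^{-h}C_\infty p$ is analytic off $[-1,1]$, including at $\infty$. It is uniformly bounded on a curve slightly inside $\CC$, where it is the first column of $RN$. Hence it and its derivative are bounded on $[x_0,\infty)$. The Wronskian of its entries is $e^{-2h}X_{21}$, and $e^{2h}w=e^{2n\xi+\Lambda-2S}$. This gives the bound on $K$.

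By Lemma \ref{diff}, $\frac1{2\pi i}\oint_\CC fX_{11}dz$ is the integral of $fK$ over the part of $\I$ inside $\CC$. Now write $X_{11}=ng'-S'+\eta$. In the variable $u$ the curve $\CC$ runs clockwise and $f=\sum_{k\in\mathbb Z}c_{|k|}(f)u^k$, so $-\frac1{2\pi i}\oint_\CC fS'dz=\langle f,\Lambda\rangle$. This proves \eqref{lin}. The last claim follows from \eqref{Xout} and \eqref{tail}.
\end{proof}

\section{Starting points of integration}\label{s:start}
The norms of the Laguerre and Jacobi polynomials \cite[(5.1.1), (4.3.3)]{Sz} give, respectively,
\begin{align*}
D_n(w_0)&=(2n)^{-n(n+\alpha_0)}\frac{G(n+1)G(n+1+\alpha_0)}{G(1+\alpha_0)},\\
D_n(w_0)&=2^{n(n+\alpha_{\mathrm e})}\frac{G(n+1)G(n+1+\alpha_0)G(n+1+\alpha_{m+1})G(n+1+\alpha_{\mathrm e})}{G(1+\alpha_0)G(1+\alpha_{m+1})G(2n+1+\alpha_{\mathrm e})},
\end{align*}
where $\alpha_{\mathrm e}=\alpha_0+\alpha_{m+1}$. Both extend to complex exponents by analyticity. Barnes' expansion \cite[\S5.17]{DLMF} reads
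\[
\log G(n+1+\alpha)=\Big(\frac{(n+\alpha)^2}2-\frac1{12}\Big)\log n-\frac34n^2-\alpha n+\frac{n+\alpha}2\log(2\pi)+\zeta_R'(-1)+\bigO(n^{-1}).
\]
By \eqref{fL}, $\langle V_0,\Le\rangle$ equals $\alpha_0$ in the Laguerre case and $0$ in the Jacobi case. So in both cases
\begin{multline}\label{start}
\log D_n(w_0)=\gamma_1n^2+\big(\log(2\pi)-\alpha_{\mathrm e}\log2-\langle V_0,\Le\rangle\big)n+\Big(\gamma_3+\frac{\alpha_0^2+\alpha_{m+1}^2}2\Big)\log n\\
+\gamma_4-\alpha_0\alpha_{m+1}\log2+\sum_{j\in\{0,m+1\}}\Big[\frac{\alpha_j}2\log(2\pi)-\log G(1+\alpha_j)\Big]+\bigO(n^{-1}).
\end{multline}

\section{Integration in $V$}\label{s:V}

\begin{proposition}\label{pV}
Let $f=V-V_0$. As $n\to\infty$,
\[
\log\frac{D_n(w_1)}{D_n(w_0)}=-\frac{n^2}2\int_{-1}^1f(\rho_0+\rho)\,dx-n\langle f,\Le\rangle+\sum_{j\in\{0,m+1\}}\frac{4\alpha_j^2-1}{16\kappa_j}\log(\pi\psi(t_j))+\bigO(n^{-1}).
\]
\end{proposition}

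\begin{proof}
Let $V_s=V_0+sf$ and $w_s=e^{-nV_s+\Le}$ for $0\le s\le1$. Since \eqref{EL} is linear, $V_s$ is regular of the same type, and $\rho_s,\psi_s,\ell_s,g_s,\xi_s$ are affine in $s$. Section \ref{s:SD} applies uniformly in $s$, with $\epsilon_n=1/n$. The function $D_n(w_s)$ is continuous on $[0,1]$, and $\partial_s\log D_n=-n\int fK\,dx$ for $0<s<1$.

\smallskip
\emph{Step 1: reduction to a contour integral.} Let $\dot\xi=\xi_1-\xi_0$. Then $f=\varphi-2\dot\xi$, where $\varphi=2(g_1-g_0)+\ell_1-\ell_0$ is analytic off $[-1,1]$, including at $\infty$. Lemma \ref{diff} and $h'=n/z+\bigO(z^{-2})$ give
\[
\frac1{2\pi i}\oint_\CC\varphi X_{11}dz=n\varphi(\infty)-\int_{x_0}^\infty\varphi K\,dx,\qquad \frac1{2\pi i}\oint_\CC\varphi h'dz=n\varphi(\infty).
\]
So \eqref{lin} becomes
\begin{equation}\label{ds}
\partial_s\log D_n=-n^2\int_{-1}^1f\rho_s\,dx-n\langle f,\Le\rangle+\frac1{2\pi i}\oint_\CC2n\dot\xi\,\eta\,dz+2n\int_{x_0}^\infty\dot\xi K\,dx .
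\end{equation}
The last term is exponentially small after integration in $s$. This follows from the bound on $K$, from \eqref{tail}, and from $\int_0^12n|\dot\xi|e^{2n\xi_s}ds=|e^{2n\xi_1}-e^{2n\xi_0}|$.

\smallskip
\emph{Step 2: the loop equation.} Put
\[
B=Y'Y^{-1}+\frac{w_s'}{2w_s}Y\sigma_3Y^{-1},\qquad Q=-\det B=\Big(X_{11}+\frac{w_s'}{2w_s}\Big)^2+X_{12}X_{21}.
\]
The jump $J$ of $Y$ satisfies $J'J^{-1}+\frac{w_s'}{2w_s}J\sigma_3J^{-1}=\frac{w_s'}{2w_s}\sigma_3$. Hence $B$ is analytic on and inside $\CC$, except at $\pm1$.

Let $t_j$ be an edge. Near $t_j$, the second column of $Y$ continues across $\I$, by (b), with a bound of the form (d). Cauchy's estimate then gives $B=\bigO(|z-t_j|^{-2+\varepsilon})$, so $B$ has at most a simple pole. Moreover $Bp=p'+\frac{w_s'}{2w_s}p$, and $p(t_j)\neq0$ by (d) and $\det Y=1$. The residue of $B$ is thus a traceless matrix with eigenvalue $\alpha_j/2$. Therefore
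\begin{equation}\label{Qpole}
Q=\frac{\alpha_j^2}{4(z-t_j)^2}+\bigO\Big(\frac1{z-t_j}\Big),\qquad z\to t_j .
\end{equation}
On the other hand, \eqref{S}, $(1-t_ju)^2=2u(z-t_j)$ and $u'/u=-1/r$ give $h'+\frac{w_s'}{2w_s}=n\xi_s'+\frac{\alpha_{\mathrm e}}{2r}$. So by \eqref{Xout},
\begin{equation}\label{Qout}
Q=\frac{(nr\xi_s'+\alpha_{\mathrm e}/2)^2}{r^2}+2n\xi_s'\eta+\frac1{4r^4}+\bigO(n^{-1})\qquad\text{on }\CC .
\end{equation}

\smallskip
\emph{Step 3: two residues.} Let $v=\dot\xi/\xi_s'$. Both $\dot\xi$ and $\xi_s'$ change sign across $(-1,1)$, and $\psi_s\ne0$ inside $\CC$ if $\CC$ is close enough to $[-1,1]$. At an edge, the value $\xi_s(t_j)$ does not depend on $s$. By \eqref{xi},
\[
\xi_s(z)-\xi_s(t_j)=\text{const}\cdot\psi_s(t_j)(z-t_j)^{\kappa_j}(1+\bigO(z-t_j)),
\]
with a constant independent of $s$. Hence $v$ is analytic on and inside $\CC$, with
\[
v(t_j)=0,\qquad v'(t_j)=\kappa_j^{-1}\,\partial_s\log\psi_s(t_j),\qquad j\in\{0,m+1\}.
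\]
Multiply \eqref{Qout} by $v$ and integrate over $\CC$. The first term on the right contributes nothing, because $r\xi_s'$ and $v/r^2$ are analytic. Using \eqref{Qpole}, we get
\[
\frac1{2\pi i}\oint_\CC2n\dot\xi\,\eta\,dz=\frac1{2\pi i}\oint_\CC v\Big(Q-\frac1{4r^4}\Big)dz+\bigO(n^{-1})=\sum_{j\in\{0,m+1\}}\Big(\frac{\alpha_j^2}4-\frac1{16}\Big)v'(t_j)+\bigO(n^{-1}).
\]
Insert this in \eqref{ds} and integrate over $0<s<1$, recalling that $\psi_0=1/\pi$.
\end{proof}

\section{Integration in $W$, $\vec\alpha$ and $\vec\beta$}\label{s:F}

We now extend \eqref{lin} to the test functions $\lambda_j^\pm$, $1\le j\le m$. By \eqref{coef}, for signs $\sigma,\sigma'$ and $0\le k\le m+1$,
\begin{equation}\label{pair}
\langle\lambda_j^\sigma,\lambda_k^{\sigma'}\rangle=-\log\big(1-e^{-i\sigma\theta_j-i\sigma'\theta_k}\big).
\end{equation}
The only exception is the pairing of $\lambda_j^+$ with $\lambda_j^-$, whose series diverges. We \emph{define}
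\begin{equation}\label{reg}
\langle\lambda_j^+,\lambda_j^-\rangle=\langle\lambda_j^-,\lambda_j^+\rangle=\log\big(2\pi n\rho(t_j)\sin\theta_j\big),\qquad1\le j\le m,
\end{equation}
and extend the pairing bilinearly. The next lemma is proved in the appendix.

\begin{lemma}\label{modelint}
For the bulk model, let $\Theta(\zeta)=\int_0^\zeta[\Phi^{-1}\Phi']_{11}$. As $\zeta\to\infty$ with $|\arg\zeta|\le\pi/4$,
\[
h_*(\zeta)-\Theta(\zeta)=\partial_a\log\G(a,b)+\bigO(\zeta^{-1}).
\]
\end{lemma}

\begin{proposition}\label{plog}
For $1\le j\le m$, as $n\to\infty$,
\[
\int_\I\lambda_j^+K\,dx=n\int_{-1}^1\lambda_j^+\rho\,dx+\langle\lambda_j^+,\Lambda\rangle+(\partial_a\log\G)(a_j,b_j)+\bigO(\epsilon_n\log n).
\]
The same holds with $\lambda_j^-$ and $\partial_b$ in place of $\lambda_j^+$ and $\partial_a$.
\end{proposition}

\begin{proof}
Complex conjugation of $w$ conjugates $K$ and replaces $(a_j,b_j)$ by $(\bar b_j,\bar a_j)$, so it suffices to treat $\lambda_j^+$. We drop the index $j$. For $z=t+iy$ with $0<y\le\delta/2$, put
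\[
f_z(x)=\log(-i(z-x)),\qquad \mathcal L(z)=\int_\I f_zK\,dx,\qquad \mathcal L_0(z)=n\int_{-1}^1f_z\rho\,dx+\langle f_z,\Lambda\rangle .
\]
By Lemma \ref{diff}, $\mathcal L'=X_{11}$. By \eqref{coef}, $\langle f_z,\Lambda\rangle=S(\infty)-S(z)$, so $\mathcal L_0'=h'$. We show that
\[
\Omega(z)=\mathcal L(z)-\mathcal L_0(z)+h_*(\zeta)-\Theta(\zeta)
\]
is almost constant on the segment, and then compare its values at the two ends. On the segment, $|\zeta|\asymp ny$ and $|\arg\zeta|\le\pi/4$ if $\delta$ is small.

By \eqref{local} and \eqref{R}, $C_\infty Y=H\Phi(\zeta)\chi^{-\sigma_3}$ with $H=RNe^{d\sigma_3}$. Let $A=H^{-1}H'$. From \eqref{N}, \eqref{d} and \eqref{Rest},
\[
A_{11}=d'+\bigO(\epsilon_n),\qquad A=\bigO(n^{2|\Re\beta|}).
\]
We claim that
\[
[\Phi^{-1}A\Phi]_{11}=A_{11}+\bigO\big(\|A\|\min\{|\zeta|^{-1},|\zeta|^{-1+\varepsilon}\}\big).
\]
For $|\zeta|\ge1$ this follows from $\Phi=(I+\bigO(\zeta^{-1}))e^{h_*\sigma_3}$, since diagonal conjugation preserves the $(1,1)$ entry. For $|\zeta|\le1$ it follows from (d), since each term on the left contains one entry from each column of $\Phi$. Now
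\[
X_{11}=[\Phi^{-1}A\Phi]_{11}+\frac{d}{dz}\Theta(\zeta)-\frac{\chi'}\chi,\qquad d'-\frac{\chi'}\chi=h'-\frac d{dz}h_*(\zeta).
\]
Therefore
\[
\Omega'(z)=\bigO\big(\epsilon_n+n^{2|\Re\beta|}\min\{(ny)^{-1},(ny)^{-1+\varepsilon}\}\big),
\]
and $\Omega$ varies by $\bigO(\epsilon_n\log n)$ along the segment.

At the top, apply \eqref{lin} to $f_z$, with a curve $\CC$ passing below $z$. This gives $\mathcal L-\mathcal L_0=\bigO(\epsilon_n)$. By Lemma \ref{modelint}, $\Omega(t+i\delta/2)=\partial_a\log\G+\bigO(\epsilon_n)$.

At the bottom, let $y\to0$ with $n$ fixed. Then $\mathcal L\to\int\lambda^+K\,dx$ and $\Theta\to0$. The only divergent terms in $\mathcal L_0-h_*$ are $b\langle f_z,\lambda^-\rangle=-b\log(1-ue^{i\theta})$ and $b\log\zeta$. Since $1-ue^{i\theta}\sim y/\sin\theta$ and $\zeta\sim2\pi n\rho(t)y$, their sum tends to $b$ times \eqref{reg}. Thus
\[
\Omega(t+i0)=\int_\I\lambda^+K\,dx-n\int_{-1}^1\lambda^+\rho\,dx-\langle\lambda^+,\Lambda\rangle .\qedhere
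\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=W+\sum_{j=1}^m\Lambda_j$, so that $w=w_1e^F$. The weights $w_1e^{sF}$, $0\le s\le1$, satisfy our assumptions uniformly. Apply Lemma \ref{diff}, then \eqref{lin} to $W$ and Proposition \ref{plog} to the $\lambda_j^\pm$:
\[
\partial_s\log D_n(w_1e^{sF})=n\int_{-1}^1F\rho\,dx+\langle F,\Le+sF\rangle+\partial_s\sum_{j=1}^m\log\G(sa_j,sb_j)+\bigO(\epsilon_n\log n).
\]
Integrating over $0\le s\le1$ gives
\begin{equation}\label{final}
\log\frac{D_n(w)}{D_n(w_1)}=n\int_{-1}^1F\rho\,dx+\langle F,\Le\rangle+\frac12\langle F,F\rangle+\sum_{j=1}^m\log\G(a_j,b_j)+\bigO(\epsilon_n\log n).
\end{equation}
The theorem is the sum of \eqref{start}, Proposition \ref{pV} and \eqref{final}. It remains to write out the terms.

\smallskip
\emph{Terms of order $n$.} Averaging \eqref{EL} against the arcsine law gives $\ell=c_0(V)+2\log2$. Using \eqref{EL} again at $t_j$,
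\[
\int_{-1}^1\Lambda_j\rho\,dx=\frac{\alpha_j}2\big(V(t_j)-c_0(V)\big)-\alpha_j\log2+\pi i\beta_j\Big(1-2\int_{t_j}^1\rho\,dx\Big).
\]
By \eqref{fL}, the edge contribution $-\alpha_{\mathrm e}\log2-\langle V,\Le\rangle$ is the sum of the same expression over $j\in\{0,m+1\}$. This gives $C_2$.

\smallskip
\emph{Terms containing $W$.} The Chebyshev polynomials satisfy
\[
\pv_{-1}^1\frac{T_k(x)\,dx}{\sqrt{1-x^2}\,(x-\cos\theta)}=\pi\frac{\sin k\theta}{\sin\theta},\qquad \pv_{-1}^1\frac{T_k'(y)\sqrt{1-y^2}}{x-y}dy=\pi kT_k(x).
\]
Insert $W=c_0(W)+2\sum_{k\ge1}c_k(W)T_k$ and use \eqref{fL}. The last two lines of $C_4$ are then $\sum_{j=0}^{m+1}\langle W,\Lambda_j\rangle$ and $\frac12\langle W,W\rangle$.

\smallskip
\emph{Terms containing only singularities.} For $0<\phi<2\pi$ we have $\log(1-e^{\pm i\phi})=\log(2\sin\frac\phi2)\pm\frac i2(\phi-\pi)$. For $1\le j\le m$, \eqref{pair} and \eqref{reg} therefore give
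\[
\tfrac12\langle\Lambda_j,\Lambda_j\rangle=\frac{\alpha_j^2}4\log(\pi n\rho(t_j))-\beta_j^2\log\big(4\pi n\rho(t_j)(1-t_j^2)\big)+i\alpha_j\beta_j\arcsin t_j .
\]
For $j<k$, put $s_\pm=\sin\frac{\theta_j\pm\theta_k}2$. Then $2s_+s_-=t_k-t_j$ and $s_-/s_+=\tau_{jk}$, so
\[
\langle\Lambda_j,\Lambda_k\rangle=2\beta_j\beta_k\log\tau_{jk}-\frac{\alpha_j\alpha_k}2\log(2|t_j-t_k|)+i\alpha_k\beta_j\Big(\arcsin t_j+\frac\pi2\Big)+i\alpha_j\beta_k\Big(\arcsin t_k-\frac\pi2\Big).
\]
Every pair $j<k$ occurs once in \eqref{final}, except $(0,m+1)$. That pair is the term $-\alpha_0\alpha_{m+1}\log2$ in \eqref{start}. The arcsine terms add up to $i\mathcal A\sum_j\beta_j\arcsin t_j$. This gives $C_3$ and the rest of $C_4$.
\end{proof}

\section{Appendix}

\subsection{The Airy and Bessel models}
At the soft edge, take $y_\pm(\zeta)=\pm e^{\pm\pi i/3}\mathrm{Ai}(e^{\mp2\pi i/3}\zeta)$ and
\[
\Phi=\sqrt{2\pi}\mat{\mathrm{Ai}}{y_\pm}{-i\,\mathrm{Ai}'}{-iy_\pm'},\qquad\pm\Im\zeta>0 .
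\]
At a hard edge, take the following for $|\arg\zeta|<\pi$, with the modified Bessel functions evaluated at $2\zeta^{1/2}$:
\[
\Phi=\mat{I_\alpha}{\frac i\pi K_\alpha}{2\pi i\zeta^{1/2}I_\alpha'}{-2\zeta^{1/2}K_\alpha'}\zeta^{-\alpha\sigma_3/2}.
\]
These are the models of \cite[Section 7]{DKMVZ} and \cite[Section 6]{KMVV}. Lemma \ref{model} restates their Wronskians, connection formulas and expansions \cite[\S\S9.2, 9.7, 10.28, 10.30, 10.34, 10.40]{DLMF}, which hold locally uniformly in complex $\alpha$.

\subsection{The confluent hypergeometric model}
This is the model of \cite{IK,DIK} in a different normalization. Write $M_\mu(\zeta)=M(\mu,1+\alpha,\zeta)$ and $U_\mu(\zeta)=U(\mu,1+\alpha,\zeta)$ for Kummer's functions, where $\alpha=a+b$. Define
\[
p_*=\frac{e^{-\zeta/2}}{\Gamma(1+\alpha)}\begin{pmatrix}\Gamma(1+a)M_{1+a}(\zeta)\\ \Gamma(1+b)M_a(\zeta)\end{pmatrix},
\]
\[
q_+=\zeta^\alpha e^{-\zeta/2}\begin{pmatrix}-\frac{\Gamma(1+a)}{\Gamma(b)}U_{1+a}(\zeta)\\U_a(\zeta)\end{pmatrix},\qquad
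q_-=(-\zeta)^\alpha e^{\zeta/2}\begin{pmatrix}-U_b(-\zeta)\\ \frac{\Gamma(1+b)}{\Gamma(a)}U_{1+b}(-\zeta)\end{pmatrix},
\]
and let $\Phi=(p_*,q_\pm)$ for $\pm\Re\zeta>0$.

\begin{proof}[Proof of Lemma \ref{model} in the bulk]
For $\zeta\notin\mathbb R$, the connection formula \cite[13.2.41]{DLMF} reads
\[
\frac{M_\mu(\zeta)}{\Gamma(1+\alpha)}=\frac{\zeta^\mu(-\zeta)^{-\mu}}{\Gamma(\nu)}U_\mu(\zeta)+\frac{\zeta^{-\nu}(-\zeta)^{\nu}}{\Gamma(\mu)}e^\zeta U_\nu(-\zeta),\qquad\mu+\nu=1+\alpha .
\]
With $\mu=1+a$ and $\mu=a$, it says that $w_*p_*=q_+-q_-$. This is the jump relation. It also shows that $\Phi L_*^{-1}$ equals $(-q_-/w_*,\,q_+)$ for $\Re\zeta>0$ and $(q_+/w_*,\,q_-)$ for $\Re\zeta<0$.

Since $U_\mu(\zeta)=\zeta^{-\mu}(1+\bigO(\zeta^{-1}))$ for $|\arg\zeta|\le\pi$ \cite[13.7.3]{DLMF}, we get \eqref{Phi} in all four quadrants. At a fixed angle from $i\mathbb R$, the factor $L_*$ can be dropped because $e^{-2h_*}/w_*$ is exponentially small.

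The column $p_*$ is entire. For $\alpha\notin\mathbb Z$, \cite[13.2.42]{DLMF} gives $q_\pm=\bigO(1+|\zeta|^{\Re\alpha})$ at $0$. By the maximum principle in the parameters, (d) then holds locally uniformly for all $\Re\alpha>-1$. Finally, $\det\Phi$ is entire and tends to $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{modelint}]
For $\Re\zeta>0$, let $\Delta=\operatorname{diag}(\Gamma(1+a),\Gamma(1+b))$ and $\Xi=\Delta^{-1}\Phi\operatorname{diag}(1,\zeta^{-\alpha})$. The columns of $\Xi$ are
\[
\frac{e^{-\zeta/2}}{\Gamma(1+\alpha)}\begin{pmatrix}M_{1+a}\\M_a\end{pmatrix},\qquad\frac{e^{-\zeta/2}}{\Gamma(1+b)}\begin{pmatrix}-b\,U_{1+a}\\U_a\end{pmatrix}.
\]
The contiguous relations \cite[13.4.10, 13.4.11, 13.4.23, 13.4.26]{AS} say that
\[
\Xi'=\mathsf A\,\Xi,\qquad\mathsf A=\frac{\sigma_3}2+\frac1\zeta\mat{-b}ba{-a}.
\]
The matrix $\mathsf A$ is homogeneous of degree $0$ in $(\zeta,a,b)$, so it is annihilated by $\E=\zeta\partial_\zeta+a\partial_a+b\partial_b$. Since $\partial_\zeta\E=\E\partial_\zeta+\partial_\zeta$, we get $(\E\Xi)'=\mathsf A\,\E\Xi+\Xi'$, that is,
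\[
(\Xi^{-1}\E\Xi)'=\Xi^{-1}\Xi'.
\]
Hence $[\Xi^{-1}\E\Xi]_{11}$ is a primitive of $[\Xi^{-1}\Xi']_{11}=[\Phi^{-1}\Phi']_{11}$. We evaluate it at both ends, writing $\Psi=\Gamma'/\Gamma$.

As $\zeta\to0$, the first column $\Xi_1$ equals $(1,1)^T/\Gamma(1+\alpha)+\bigO(\zeta)$, so $\E\Xi_1=-\alpha\Psi(1+\alpha)\Xi_1+\bigO(\zeta)$. The first row of $\Xi^{-1}$ is $\bigO(|\zeta|^{-1+\varepsilon})$. The primitive therefore tends to $-\alpha\Psi(1+\alpha)$.

As $\zeta\to\infty$, we have $\Phi=(I+\bigO(\zeta^{-1}))e^{h_*\sigma_3}$, and by Cauchy's estimates $\E$ maps the error term to $\bigO(\zeta^{-1})$. The primitive is therefore $\E h_*-a\Psi(1+a)+\bigO(\zeta^{-1})$, and $\E h_*=h_*-b$. Subtracting the two values,
\[
h_*-\Theta=b+a\Psi(1+a)-(a+b)\Psi(1+a+b)+\bigO(\zeta^{-1}).
\]
The constant is $\partial_a\log\G(a,b)$, because $\frac d{dz}\log G(1+z)=\frac12\log(2\pi)-\frac12-z+z\Psi(1+z)$ by \cite[5.17.4]{DLMF}.
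\end{proof}

\end{document}
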